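\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\divf}{{\rm div}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
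\newcommand{\sW}{{\mathcal W}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\surj}{\twoheadrightarrow}

\begin{document}

\title[Cycles with modulus and the Chow ring of the double]
{Cycles with modulus in all codimensions and the Chow ring of the double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be an effective Cartier divisor on a smooth quasi-projective variety $X$. Binda and Krishna decomposed the Chow group of 0-cycles on the double of $X$ along $D$ as $\CH_0(X|D)\oplus\CH_0(X)$. Using Fulton's Chow ring of the double, we extend this to cycles of positive dimension, with integral coefficients and over any field. The decomposition holds in codimension $q$ if $D$ has a neighbourhood which is affine over $\P^{q-1}$, or projective over an affine scheme with fibres of dimension less than $q$. This covers all codimensions on affine varieties, as well as 0-cycles on all varieties. We show that the bound on $q$ is optimal, and we give an application to relative $K$-theory.
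\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth quasi-projective scheme of dimension $d$ over a field $k$, and let $D\subset X$ be an effective Cartier divisor. There are two natural ways of attaching relative Chow groups to this pair. The first uses cycles which avoid $D$ and rational functions which are congruent to $1$ along $D$. It leads to the Chow groups with modulus $\CH^q(X|D)$ of Kerz--Saito \cite{KS} and Binda--Saito \cite{BS}. The second uses cohomological Chow groups of the double $S_X=X\amalg_DX$, which is a singular scheme.

The central theorem of Binda and Krishna \cite[Theorem~7.1]{BK} says that the two approaches agree for 0-cycles. If $k$ is perfect, there is a split exact sequence
\begin{equation}\label{eq:BK}
0\to\CH_0(X|D)\to\CH_0(S_X)\to\CH_0(X)\to0,
\end{equation}
whose middle term is a variant of the Levine--Weibel Chow group \cite{LW}. It has since been applied to Bloch's formula and to class field theory \cite{BKS}. Gupta, Krishna and Rathore \cite{GKR} extended it to all fields and to schemes which are regular in codimension one.

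These results concern 0-cycles only. Their proofs rest on Bertini theorems for curves, which meet $D$ in finitely many points. An extension to cycles of any dimension is proposed in the introduction of \cite{BK}, but to our knowledge it has not appeared. The closest results in higher dimension are due to Iwasa \cite{Iw} and Iwasa--Kai \cite{IK}. When $D$ has an affine neighbourhood, they compare $\CH^*(X|D)$ with $K_0(X,D)$ up to bounded torsion. In this paper we prove an integral decomposition theorem for cycles of any dimension, in an optimal range.

\subsection{The decomposition theorem}
For a quasi-projective scheme $S$ we use Fulton's Chow ring \cite[\S3.1]{F1},
\[
\CH^*(S)=\varinjlim_{S\to Y}\CH^*(Y).
\]
The colimit is over all morphisms to smooth quasi-projective schemes. This is not the operational Chow ring. For example, $\CH^1(S)=\Pic(S)$. The proposal of \cite{BK} refers instead to an unpublished construction of Levine, described in \cite{Le}, which we do not use.

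We say that $(X,D)$ satisfies $(\star_q)$ if $D$ has an open neighbourhood $U\subset X$ with one of the following properties.
\begin{enumerate}
\item[(a)] There is an affine morphism $U\to\P^{q-1}_k$.
\item[(b)] There is a projective morphism from $U$ to an affine scheme whose fibres have dimension less than $q$.
\end{enumerate}

\begin{thm}[see Theorem~\ref{thm:main}]\label{thm:A}
Let $X$ be a smooth quasi-projective scheme over any field and let $D\subset X$ be an effective Cartier divisor. Let $q\ge1$ and assume $(\star_q)$. Then there is a canonical split exact sequence
\begin{equation}\label{eq:main}
0\to\CH^q(X|D)\xrightarrow{p_{+,*}}\CH^q(S_X)\xrightarrow{\iota_-^*}\CH^q(X)\to0.
\end{equation}
In particular, this holds for every $q\ge1$ if $D$ has an affine neighbourhood in $X$.
\end{thm}

Nothing is assumed about the singularities or the multiplicities of $D$. The condition $(\star_d)$ always holds, and for $q=d$ the sequence is canonically isomorphic to \eqref{eq:BK} (Corollary~\ref{cor:zero}). Between these two extremes, the theorem applies to a family of $n$-dimensional projective varieties over an affine base in every codimension $q>n$.

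\subsection{Optimality of the range}
The maps in \eqref{eq:main} exist for all $(X,D)$ and all $q$. The next result shows that the sequence is not always exact, and that neither (a) nor (b) can be relaxed by one dimension.

\begin{thm}[see \S\ref{sec:sharp}]\label{thm:B}
Let $1\le n<d$. Over any field there is a smooth $d$-dimensional variety $X$ with a smooth divisor $D$ having the following properties.
\begin{enumerate}
\item $X$ is affine over $\P^n$, and it is projective over an affine scheme with fibres of dimension $n$.
\item For every $1\le q\le n$, the sequence \eqref{eq:main} is not exact, even after tensoring with $\mathbb Q$.
\end{enumerate}
There is also a smooth projective pair of dimension $d$ for which exactness fails for all $0<q<d$.
\end{thm}

Condition (a) implies that $D$ is covered by $q$ affine open subsets of $X$. We do not know whether this weaker condition suffices.

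\subsection{Cycle class map to relative $K$-theory}
Following \cite{BK}, let $K_0(X|D)$ be the kernel of $\iota_-^*\colon K_0(S_X)\to K_0(X)$. For affine $X$ this is the relative group $K_0(X,D)$. It carries a coniveau filtration $F^\bullet$.

\begin{thm}[see \S\ref{sec:K}]\label{thm:C}
Under $(\star_q)$ there is a surjective cycle class map
\[
\CH^q(X|D)\to F^qK_0(X|D)/F^{q+1}K_0(X|D)
\]
whose kernel is killed by $(q-1)!$.
\end{thm}

For divisors with an affine neighbourhood, Iwasa and Kai \cite{IK} obtain a map of this kind whose kernel is killed by some power of $(q-1)!$.

\subsection{Outline of the proofs}
A morphism $S_X\to Y$ is a pair of morphisms $g_\pm\colon X\to Y$ which agree on $D$. Given $\alpha\in\CH^q(Y)$, we must represent $g_+^*\alpha-g_-^*\alpha$ by a cycle which avoids $D$, uniquely up to equivalence with modulus.

The idea is to write this difference in terms of a line bundle on an \emph{affine} scheme finite over $X$, trivialized over $D$. A lift of the trivialization then gives the required cycle. This use of line bundles goes back to Quillen \cite{Qu} and Voevodsky \cite{Vo}, who work locally on $X$. To do it globally we need two moving results. In \S\ref{sec:move} we move classes so that their support is affine. In \S\ref{sec:pert} we perturb a morphism from an affine scheme so that it becomes finite. The bound on $q$ is used in both. Uniqueness comes from a reciprocity law for affine morphisms to $\P^1$, proved in \S\ref{sec:rec}.

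These tools are combined in \S\ref{sec:diff}, where we also treat finite fields and case (b). They only apply over $U$. We pass from $U$ to $X$ in \S\ref{sec:main}, using a factorization result for morphisms from the double which is proved in \S\ref{sec:double}. The map $p_{+,*}$ is constructed in \S\ref{sec:p}.

\section*{Notations}
We fix a field $k$ and an integer $q\ge1$, and we write $\P=\P^{q-1}_k$. Schemes are quasi-projective over $k$, and smooth schemes are equidimensional. We identify a vector bundle with its total space. For a section $a$ of a line bundle on $W$, we write $Z(a)$ for its zero scheme and $W_a=W\setminus Z(a)$. For a scheme $W$ over $X$ we put $W_D=W\times_XD$. Clopen means open and closed.

We use two criteria for affineness. A finite union of affine closed subsets is affine. A scheme $W$ is affine if the unit ideal of $\sO(W)$ is generated by functions $a$ with $W_a$ affine \cite[Exercise~II.2.17]{Ha}.

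We need Bloch's groups $\CH_m(W,j)$ only for $j\in\{0,1\}$. We use their standard formalism \cite{Bl1,Bl2,DJK,F2,Ro}: proper push-forward, flat pull-back, homotopy invariance, and the localization sequence with its boundary map $\partial$. There are refined pull-backs $h^!$ for morphisms $h$ between smooth schemes, and maps $a^!\colon\CH_m(W,j)\to\CH_{m-1}(Z(a),j)$ for sections $a$ of line bundles. These are functorial. They commute with each other, with push-forward, with $\partial$ and with multiplication by units.

A class is \emph{supported} on a closed subset if it is pushed forward from there. Every class in $\CH_m(W,j)$ is supported on a reduced closed subscheme $W_1$ of pure dimension $m+j$. If $j=1$, it is given on $W_1$ by an element of $k(W_1)^\times$, where $k(W_1)$ is the total quotient ring.

\section{The double construction}\label{sec:double}

In this section we construct the smooth schemes through which morphisms from the double will be factored. Let $X$ be smooth of dimension $d$ and let $D\subset X$ be an effective Cartier divisor.

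\subsection{The double and its models}
Let $f$ be the canonical section of $\sO(D)$. Let $L\to X$ be the total space of $\sO(D)$ and let $t$ be its tautological section. The double is the reduced divisor
\[
S=S_X=Z(t(t-f))\subset L.
\]
It is the union of two sections $\iota_-=\{t=0\}$ and $\iota_+=\{t=f\}$, which meet in $D$. The projection $\Delta\colon S\to X$ is finite and flat of degree two.

\begin{defn}
A \emph{model} of $(X,D)$ is a smooth scheme $Y$ with morphisms $S\xrightarrow{g}Y\xrightarrow{\pi}X$ such that $\pi g=\Delta$. We put $g_\pm=g\iota_\pm$, and we use the same letters for all models. Morphisms of models commute with $g$ and $\pi$.
\end{defn}

Since $g_\pm$ are sections, $\pi$ is smooth along $g(S)$. So we can make $\pi$ smooth by shrinking $Y$. We can make $g$ a closed immersion by passing to $Y\times_XL$.

\begin{lem}\label{lem:aff}
\begin{enumerate}
\item For every model $Y$ there is a smooth morphism of models $Y'\to Y$ with $Y'$ affine over $X$.
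\item Let $\sA$ be an ample line bundle on a scheme $Y$. Let $P\to Y$ be an affine morphism with a section over a closed subscheme of $Y$. Then $P$ has a closed immersion into some $(\sA^N)^{\oplus r}$ which takes this section to zero.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), choose finitely many sections $y_i$ of an ample bundle $\sM$ on $Y$, and $\sigma_l$ of an ample bundle $\sA$ on $X$, whose non-vanishing loci form affine covers. Each $S_{\sigma_l}$ is affine. After raising the $\sigma_l$ to a common power, we can therefore solve the equations $\sum_ib_{il}y_i=\sigma_l$ on $S$, with $b_{il}$ sections of $\sA\otimes\sM^{-1}$. Let $Y'\to Y$ be the scheme of solutions of these equations. It is an affine bundle, and $g$ lifts to it. Over $X_{\sigma_l}$ the functions $b_{il}y_i/\sigma_l$ add up to $1$ and have affine non-vanishing loci. Hence $Y'\to X$ is affine.

For (2), the ideal $\sI$ of the section generates the $\sO_Y$-algebra of $P$. Finitely many sections of $\sI\otimes\sA^N$, with $N\gg0$, give the immersion.
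\end{proof}

\begin{lem}\label{lem:split}
Let $Y$ be a model with $g$ a closed immersion. Let $V\to Y$ be finite with $V$ affine. Given a clopen subset of $V\times_YS$, there is a smooth morphism of models $P\to Y$ such that it extends to a clopen subset of $V\times_YP$.
\end{lem}
\begin{proof}
Let $\sB$ be the direct image of $\sO_V$, and let $e\in\sO(V)$ lift the given idempotent. Write $S$ as the zero scheme of a section $u$ of a vector bundle $\sF$. Since $V$ is affine, $e^2-e=\gamma(u)$ for some homomorphism $\gamma\colon\sF\to\sB$. Choose a surjection $\beta\colon\sG\to\sB$ from a vector bundle and put
\[
\mu=(\gamma,\ (2e-1)\beta,\ \beta\cdot\beta)\colon\ \sG'=\sF\oplus\sG\oplus\sG^{\otimes2}\to\sB.
\]
Choose a map of vector bundles $R\colon\sG''\to\sG'$ with image $\ker\mu$, and let
\[
P=\{(x,y)\in\sG\oplus\sG''\ :\ (u,x,x\otimes x)=R(y)\}.
\]
This scheme contains $S$ at $x=y=0$, and $e+\beta(x)$ is an idempotent on $V\times_YP$. Along $S$, the derivative of the equations in the fibre direction is $(x,y)\mapsto(0,x,0)-R(y)$. It is surjective, because $2e-1$ is a unit of $\sB$ near $S$, so that $(2e-1)\beta$ is onto. Thus $P\to Y$ is smooth near $S$, and we shrink $P$.
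\end{proof}

\subsection{Factoring through a smooth scheme}
The following result lets us ignore singularities away from $D$. Its proof uses the rescaling device familiar from the approximation theorems of Tougeron and Elkik \cite{El}.

\begin{prop}\label{prop:glue}
Assume that $X$ is connected. Let $h\colon S\to Q$ be a morphism such that $Q$ is smooth at all points of $h(D)$. Then $h$ factors as $S\to Y'\to Q$, where $Y'$ is smooth and $Y'\to Q$ is smooth along the image of $D$.
\end{prop}
\begin{proof}
We may replace $Q$ by its closure in some $\P^n$. Consider triples $(P,T,u)$ of the following kind:
\begin{itemize}
\item $P$ is smooth and $T\subset P$ is an effective Cartier divisor;
\item $S\subset T$ is a regular closed immersion, and $T$ is smooth along $S\setminus D$;
\item $u=(u_0:\dots:u_n)\colon P\to\P^n$ extends $h$ and maps $T$ into $Q$.
\end{itemize}
Such triples exist. Indeed, $S$ is a divisor in the $\P^1$-bundle of rank one quotients of $\Delta_*h^*\sO(1)$, and $h$ extends to a neighbourhood $P$ of $T=S$.

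Call $z\in D$ \emph{good} if $T\to Q$ is smooth at $z$. This is an open condition. By noetherian induction, it suffices to make a given point $z\in D$ good without losing any good point. At the end we take for $Y'$ the smooth locus of $T$.

Choose a smooth affine neighbourhood $Q_0\subset Q$ of $h(z)$, say in the chart $u_0\ne0$. Choose a section $a$ of an ample bundle $\sA$ such that $P_a$ is an affine neighbourhood of $z$, on which $u_0\neq0$ and $\sO(T)$ is trivial, and such that $u(T_a)\subset Q_0$. Let $\sigma$ be the canonical section of $\sO(T)$ and let $w_0\in\sO(P_a)$ be the corresponding function.

Choose $r$ sections which generate the pull-back to $T_a$ of the tangent bundle of $Q_0$. Put
\[
A=\sO(P_a)[w_1,\dots,w_r],\qquad I=(w_0)+(w_1,\dots,w_r)^2.
\]
The chosen sections extend $u|_{T_a}$ to a morphism $\Spec A/I\to Q_0$. Since $Q_0$ is smooth and affine, this lifts to $\wt u\colon\Spec A'\to Q_0$ for an \'etale $A$-algebra $A'$ with $A'/IA'=A/I$ \cite[Tag~07M7]{St}. The differential of $\wt u$ is surjective along $T_a$. Take generators $x_1,\dots,x_m$ of $A'$ over $A$ in the ideal $(w_0,\dots,w_r)$. In $A'$ we have relations
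\begin{equation}\label{eq:glue}
x_l=\sum_{i=0}^rw_iG_{li},\qquad \wt u_j=\frac{u_j}{u_0}+\sum_{i=0}^rw_iH_{ji},\qquad G_{li},H_{ji}\in A[x_1,\dots,x_m].
\end{equation}

Consider the bundle $(\sO(T)\otimes\sA^{-N})\oplus(\sA^{-N})^{\oplus r}\oplus\sO^{\oplus m}$ over $P$, with coordinates $v_0,\dots,v_r$, $x_1,\dots,x_m$. In \eqref{eq:glue}, replace the displayed factor $w_0$ by $a^Nv_0$, and replace each variable $w_i$ with $i\ge1$ by $a^Nv_i$. For $N\gg0$ the sums become regular functions on the bundle which vanish on $\{v=0\}$.

The first set of equations defines a subscheme $P'$. It is smooth near $P=\{v=x=0\}$, and there $P$ is cut out by the regular sequence $v_0,\dots,v_r$. The second set defines an extension $u'\colon P'\to\P^n$ of $u$. Shrink $P'$ and put $T'=Z(\sigma-a^Nv_0)$. Then $T=T'\cap\{v=0\}$ is regularly embedded in $T'$.

Over $P_a$, the scheme $T'$ is defined in $\Spec A[x_1,\dots,x_m]$ by the first equations of \eqref{eq:glue}. These hold on $\Spec A'$, and both schemes are \'etale over $A$ along $T_a$. So they coincide near $T_a$, where $u'=\wt u$.

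A local equation of $Q$ therefore pulls back to a function on $T'$ which vanishes near $S_a$. Now $S_a$ is dense in the reduced scheme $S$, since both components pass through $z$. As the sheaves $\sI_S^e/\sI_S^{e+1}$ are locally free on $S$, the function lies in every power of $\sI_S\subset\sO_{T'}$. Hence it vanishes near $S$. After shrinking again, $(P',T',u')$ is a triple for which $z$ is good. Finally, $T'$ is smooth wherever $T$ is, and $u'|_T=u$. So good points remain good, by the Jacobian criterion.
\end{proof}

\section{Cycles with modulus and the maps $p_{\pm,*}$}\label{sec:p}

In this section we map cycles with modulus to the Chow ring of the double. The condition $(\star_q)$ is not needed here.

\subsection{Chow groups with modulus}
Let $D$ be an effective Cartier divisor on any scheme $X$. The group $\CH_m(X|D)$ is generated by the $m$-dimensional integral closed subschemes disjoint from $D$. The relations are the cycles $\varphi_*\divf(e)$. Here $\varphi\colon V\to X$ is projective, $V$ is integral of dimension $m+1$, and $e\in k(V)^\times$ is regular near $V_D$ and restricts to $1$ on $V_D$.

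This is the group of \cite{BS}. To see this, pass to the image in $X\times\P^1$ of the graph of $e$, and note that the modulus condition can be checked on any normal projective cover.

There are push-forwards $\CH_m(X'|X'_D)\to\CH_m(X|D)$ for projective $X'\to X$ such that $X'_D$ is a Cartier divisor. There is also a natural map $\CH_m(T)\to\CH_m(X|D)$ for every closed $T\subset X$ disjoint from $D$. If $X$ is smooth of dimension $d$, then $\CH^q(X|D)=\CH_{d-q}(X|D)$.

\subsection{The maps $p_{\pm,*}$}
Now let $X$ be smooth and connected, and let $T\subset X$ be closed and disjoint from $D$. A model $Y$ \emph{separates} $T$ if $\pi$ is smooth and we are given a clopen decomposition $\pi^{-1}(T)=T^+\amalg T^-$ with $g_\pm(T)\subset T^\pm$. Such models exist. For a surjection $a\colon\sG\surj\sI_T$ from a vector bundle, take
\[
\{t(t-f)=a(v)\}\subset L\times_X(\sG\otimes\sO(2D)).
\]

For $z\in\CH_{d-q}(T)$, let $(\pi^*z)^\pm$ be the part of $\pi^*z$ on $T^\pm$. We put
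\[
p_{\pm,*}(z)=g^*\big((\pi^*z)^\pm\big)\in\CH^q(S).
\]
Two separating models give the same class, as one sees on the complement of $(T_1^+\times_TT_2^-)\cup(T_1^-\times_TT_2^+)$ in $Y_1\times_XY_2$. The class is unchanged if $T$ is enlarged. Clearly
\begin{equation}\label{eq:p}
p_{+,*}z+p_{-,*}z=\Delta^*z,\qquad\iota_+^*p_{+,*}z=z,\qquad\iota_-^*p_{+,*}z=0.
\end{equation}

\begin{lem}\label{lem:exc}
Let $Y$ be a model, let $F\subset Y$ be closed and disjoint from $g(D)$, and let $\zeta\in\CH_{\dim Y-q}(F)$. Then
\[
g^*\zeta=p_{+,*}(g_+^!\zeta)+p_{-,*}(g_-^!\zeta)\quad\text{in }\CH^q(S).
\]
\end{lem}
\begin{proof}
We may assume that $g$ is a closed immersion, that $F$ is integral and that $\zeta=[F]$. Let $T_\pm=g_\pm^{-1}(F)$ as schemes. Let $\sJ=\sI_{T_+}\sI_{T_-}$, and let $T\subset X$ be the subscheme it defines.

Write $S\subset Y$ as the zero scheme of a section $u$ of a vector bundle $\sF$, and choose a surjection $a\colon\sG\surj\sJ$ from a vector bundle. The scheme
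\[
Q=\{v\in\sF\otimes\pi^*\sG:(1\otimes a)(v)=u\}
\]
contains $S$ at $v=0$, and it is smooth over $Y\setminus\pi^{-1}(T)$. Proposition~\ref{prop:glue} gives a morphism of models $h\colon Y'\to Y$ which factors through $Q$. Thus
\[
\sI_S\sO_{Y'}\subset\sJ\mathfrak v,
\]
where $\mathfrak v\subset\sO_{Y'}$ is an ideal vanishing on $g(S)$. We may assume that $Y'\to X$ is smooth. The preimage of $T$ in $Y'$ maps into $S\times_XT=T\amalg T$. So $Y'$ separates $T$, and $h=g_\pm\pi$ on $T^\pm$.

At a point of $g_\pm(X\setminus D)$, the morphisms $h$ and $g_\pm\pi$ are congruent modulo $\sJ\mathfrak v$. Hence $\sI_F\sO_{Y'}+\sJ\mathfrak v=\sI_{T_\pm}\sO_{Y'}$ there. Nakayama's lemma gives $\sI_F\sO_{Y'}=\sI_{T_\pm}\sO_{Y'}$. After shrinking $Y'$ we get an equality of schemes
\[
h^{-1}(F)=F_+\amalg F_-,\qquad F_\pm=(g_\pm\pi)^{-1}(F)\cap T^\pm.
\]

By \cite[Proposition~6.1(a)]{F2}, the class $h^![F]$ is determined by the Segre class of $h^{-1}(F)$ in $Y'\times F$ and by the pull-back of the tangent bundle of $Y$ to $h^{-1}(F)$. On $F_\pm$ these data are the same for $h$ and for $g_\pm\pi$. Therefore $h^!\zeta=(\pi^*g_+^!\zeta)^++(\pi^*g_-^!\zeta)^-$.
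\end{proof}

\begin{prop}\label{prop:p}
The maps $p_{\pm,*}$ induce homomorphisms $\CH^q(X|D)\to\CH^q(S)$.
\end{prop}
\begin{proof}
Let $(V,\varphi,e)$ define a relation. We may assume $V\ne V_D$. After blowing up away from $V_D$, we have $e=e_+/e_-$, where $e_\pm$ are sections of a line bundle $\sM$ with no zeros on $V_D$. Moreover $e_+-e_-=fw$ for a section $w$ of $\sM(-D)$. Put $z_\pm=\varphi_*\divf(e_\pm)$.

Let $\zeta$ be the push-forward to $L$ of the divisor of $e_-+tw$ on $V\times_XL$. Its support avoids $g(D)$, and $g_\pm^!\zeta=z_\pm$. By homotopy invariance, $\zeta=\pi^*z_-$ in $\CH^q(L)$. Lemma~\ref{lem:exc} gives $p_{+,*}z_++p_{-,*}z_-=\Delta^*z_-$. By \eqref{eq:p} we get $p_{+,*}z_+=p_{+,*}z_-$, and then the same for $p_{-,*}$.
\end{proof}

\section{Cycles with affine support}\label{sec:move}

In this section and the next, $k$ is infinite. Our aim here is the following moving lemma.

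\begin{thm}\label{thm:move}
Let $Y$ be a smooth scheme with an affine morphism $s\colon Y\to\P$. Then every class in $\CH^q(Y,j)$, for $j\in\{0,1\}$, is supported on an affine closed subset.
\end{thm}

\subsection{Finite supports}
Let $Z\to Y$ have fibres of dimension at most $e$, where $e\ge1$. Call a finite-dimensional linear system on $Z$ \emph{large} if any $\dim Y+1$ distinct geometric points impose independent conditions on it. The product of a base point free system with $\dim Y$ very ample systems is large.

A general member of a large system has fibres of dimension less than $e$ over $Y$. Indeed, for each geometric point of $Y$, the members containing an $e$-dimensional component of the fibre form a set of codimension greater than $\dim Y$.

The next lemma is an equidimensionality statement in the spirit of Friedlander--Lawson \cite{FL} and Suslin \cite{Su}. We give a direct proof, which covers $j=1$ and needs no smooth compactification.

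\begin{lem}\label{lem:fin}
Let $Y$ be smooth of dimension $n$ and let $m+j\le n$. Then every class $c\in\CH_m(Y\times\P,j)$ is supported on a closed subset which is finite over $Y$.
\end{lem}
\begin{proof}
Lift $c$ to a closed subset $W$ of dimension at most $n$. Suppose that its fibres over $Y$ have dimension at most $e$, with $e\ge1$. It suffices to lower $e$ by one.

Let $\ov W$ be the closure of $W$ in $\ov Y\times\P$, where $\ov Y$ is a projective closure of $Y$. The graph of $W\to Y$ is closed in $\ov W\times Y$. Let $Z$ be the blow-up along it, with exceptional divisor $\Theta=Z(\epsilon)$. The part $Z^\circ$ of $Z$ over $W$ is smooth over $W$, and $\Theta\subset Z^\circ$ is a $\P^{n-1}$-bundle over $W$. The projection $\ov W\to\P$ gives a projective morphism $\rho\colon Z\to Y\times\P$. The fibres of $Z\to Y$ have dimension at most $e+n-1$. Let $c^\circ$ and $c_\Theta$ be the flat pull-backs of $c$ to $Z^\circ$ and $\Theta$. Then
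\begin{equation}\label{eq:blow}
c=\rho_*\big(c_1(\sO(-\Theta))^{n-1}\cap c_\Theta\big).
\end{equation}

Let $\sI$ be the ideal of $Z\setminus Z^\circ$ and let $\sB$ be sufficiently ample on $Z$. Since $\epsilon$ and $\sI$ generate the unit ideal, there are systems $\Lambda_1\subset H^0(\sB)$ and $\Lambda_2\subset H^0(\sI\otimes\sB(\Theta))$ such that $\Lambda_1$ and $\epsilon\Lambda_1+\Lambda_2$ are large. Take a general pair $(b,b')\in\Lambda_1\times\Lambda_2$ and put $a=\epsilon b+b'$. The fibres of $Z(ab)\to Y$ have dimension at most $e+n-2$.

On $Z_{ab}$, the function $\phi=\epsilon b/a$ has zero scheme $\Theta$ and equals $1$ outside $Z^\circ$. Its graph embeds $\{\phi\ne1\}\subset Z^\circ$ as a closed subscheme of $Z_{ab}\times(\P^1\setminus\{1\})$. The push-forward of $c^\circ$ restricts to $c_\Theta$ at $0$, and to zero at $\infty$. By homotopy invariance, $c_\Theta$ vanishes on $Z_{ab}$. As a class on $Z$, it is therefore supported on $Z(ab)$.

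Finally, write $\sO(-\Theta)$ as a difference of two line bundles which have large systems. Each of the $n-1$ Chern classes in \eqref{eq:blow} then lowers the bound on the fibre dimension of the support by one. We end with $e-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:move}}
Let $c\in\CH^q(Y,j)$ and $n=\dim Y$. The pull-back of $c$ lies in $\CH_{n-1}(Y\times\P,j)$. By Lemma~\ref{lem:fin} it is supported on a closed subset $\Gamma$ which is finite over $Y$. Write $s=(s_1:\dots:s_q)$, and pull back along the graph of $(s_1^N:\dots:s_q^N)$. We find that $c$ is supported on the intersection $\Gamma_N$ of $\Gamma$ with this graph. We claim that $\Gamma_N$ is affine for $N\gg0$.

Let $\sH=s^*\sO(1)$. Let the second projection $\Gamma\to\P$ be given by sections $y_1,\dots,y_q$ of a line bundle $\sM$. Each $\Gamma_{s_i}$ is affine and the $y_l$ have no common zero. So there are an integer $e$ and sections $r_{il}\in H^0(\Gamma,\sH^e\otimes\sM^{-1})$ with $s_i^e=\sum_lr_{il}y_l$.

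Let $N>e$. On $\Gamma_N$ we have $y_l=\lambda s_l^N$ for an isomorphism $\lambda\colon\sH^N\to\sM$. Hence
\[
s_i^e=\sum_lm_{il}s_l^e,\qquad m_{il}=r_{il}\lambda s_l^{N-e}\in\sO(\Gamma_N).
\]
The $s_i$ have no common zero, so $\det(\delta_{il}-m_{il})=0$. Thus the $m_{il}$ generate the unit ideal of $\sO(\Gamma_N)$. The non-vanishing locus of $m_{il}$ is a principal open subset of the affine scheme $(\Gamma_N)_{s_l}$. Therefore $\Gamma_N$ is affine.\qed

\section{Finite perturbations}\label{sec:pert}

We now make morphisms from affine schemes finite, or at least compactify them well. Throughout, $E$ denotes a bundle $\sO(N)^{\oplus r}$ over $\P$, so that $\dim E=r+q-1$. Every scheme affine over $\P$ has a closed immersion over $\P$ into such a bundle.

\subsection{A form of Noether normalization}

\begin{lem}\label{lem:noether}
Let $T$ be a reduced affine scheme of pure dimension $n$. Let $\varphi_0\colon T\to E$ be a morphism which is finite on a closed subscheme $T_0\subset T$.
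\begin{enumerate}
\item If $n\le r$, there is a finite morphism $\varphi\colon T\to E$ which agrees with $\varphi_0$ on $T_0$.
\item Let $n=r+1$ and $z\in k(T)^\times$. There are an open immersion $T\subset\ov T$, a projective morphism $\varphi\colon\ov T\to E$ which agrees with $\varphi_0$ on $T_0$, and affine morphisms $z_1,z_2\colon\ov T\to\P^1$ such that $z_i^{-1}(\A^1)=T$ and $z=z_1/z_2$.
\end{enumerate}
\end{lem}
\begin{proof}
The morphism $\varphi_0$ consists of $s\colon T\to\P$ and sections $x_1,\dots,x_r$ of $s^*\sO(N)$. Let $\sI$ be the ideal of $T_0$. Each element of $\sO(T_{s_i})$ satisfies a monic equation over $\sO(E_{s_i})$ modulo $\sI$. So $\sO(T_{s_i})$ is finite over the subalgebra generated by $\sO(E_{s_i})$ and finitely many sections of $\sI$. Since $T$ is affine, every section of $\sI\otimes s^*\sO(M)$ with $M\ge N$ is a sum of monomials in $s$ times sections of $\sI\otimes s^*\sO(N)$. We can therefore choose $x_{r+1},\dots,x_{r'}\in H^0(\sI\otimes s^*\sO(N))$ such that $(s,x_1,\dots,x_{r'})\colon T\to\sO(N)^{\oplus r'}$ is finite.

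Let $\widehat T$ be the normalization in $T$ of the projective completion of this bundle. It is a projective scheme containing $T$ as a dense open subset. The boundary $B=\widehat T\setminus T$ has pure dimension $n-1$, and the $x_i$ define a morphism $B\to\P^{r'-1}$. For general $\lambda_{il}\in k$, put
\[
x_i'=x_i+\sum_{l>r}\lambda_{il}x_l\quad(1\le i\le r),\qquad\varphi=(s,x_1',\dots,x_r').
\]
Then $\varphi=\varphi_0$ on $T_0$. Let $\Sigma\subset B$ be the common zero locus of the $r$ linear forms $x_i'$. It avoids any prescribed closed subset of $B$ of dimension less than $r$.

Let $\ov T$ be the closure of the graph of $\varphi$ in $\widehat T\times_{\P}E$. It is projective over $E$ and affine over $\widehat T$, and its image in $\widehat T$ lies in $T\cup\Sigma$. In case (1), $\Sigma$ is empty. So $T=\ov T$ is projective and affine over $E$, hence finite.

In case (2) we make some choices before choosing the $\lambda_{il}$. The local rings of $\widehat T$ at the generic points of $B$ are discrete valuation rings, and their valuations have no centre on the affine scheme $T$. As $k$ is infinite, some non-zero-divisor $b\in\sO(T)$ has a pole along every component of $B$. Let $O\subset\widehat T$ be a dense affine open subset containing the generic points of $B$. Write $z=a_1/a_2$, with non-zero-divisors $a_i\in\sO(T)$ which vanish on $T\setminus O$. Put $z_i=a_ib^M$ with $M\gg0$. On a dense open subset of $B\cap O$, both $1/z_i$ are regular and vanish. We choose the $\lambda_{il}$ so that $\Sigma$ lies in this subset.

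Each $z_i$ is now a morphism $\ov T\to\P^1$ with $z_i^{-1}(\A^1)=T$. The set $z_i^{-1}(\P^1\setminus\{0\})$ is the non-vanishing locus of a section of a line bundle, and it lies in the affine scheme $\ov T\times_{\widehat T}O$. So it is affine too.
\end{proof}

\subsection{Thickening by the normal bundle}\label{sec:tube}
Let $i\colon Y\inj E$ be a closed immersion with $Y$ smooth. Let $W$ be reduced, affine and equidimensional. Let $h\colon W\to Y$ be a morphism which is finite on a closed subscheme $W_0\subset W$. Let $p\colon\wt W\to W$ be the pull-back of the normal bundle of $i$. We regard $W$ as its zero section. Note that
\begin{equation}\label{eq:dim}
\dim\wt W=r+(\dim W-\dim Y+q-1).
\end{equation}

We extend $ih$ to $\wt W$ as follows. Write $ih=(s,x)$, where $s$ and $x$ are sections of $\sH^{\oplus q}$ and $(\sH^N)^{\oplus r}$ for a line bundle $\sH$. Since $W$ is affine, $\sO\cdot s\subset\sH^{\oplus q}$ has a complement $\sK$. The Euler sequence identifies the pull-back of the tangent bundle of $E$ with $\sK\oplus(\sH^N)^{\oplus r}$. This bundle maps to $E$ by $(\sigma,\chi)\mapsto(s+\sigma,x+\chi)$. A splitting of the normal bundle sequence now gives $\varphi_0\colon\wt W\to E$. Along $W$, its derivative on the fibres of $p$ induces the identity of the normal bundle.

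We shall apply Lemma~\ref{lem:noether} to $\varphi_0$, taking for $T_0$ the first infinitesimal neighbourhood of $W_0$ in $\wt W$.

\begin{lem}\label{lem:tube}
Let $\varphi\colon\wt W\to E$ agree with $\varphi_0$ on $T_0$, and put $W'=\varphi^{-1}(Y)$. Then $p\colon W'\to W$ is \'etale on a neighbourhood of $W_0\subset W'$. For $c\in\CH_m(W,j)$, the class $i^!p^*c$ restricts on this neighbourhood to the \'etale pull-back of $c$.
\end{lem}
\begin{proof}
Locally, $W'\subset\wt W$ is defined by as many equations as the rank of $\wt W$. Their derivatives on the fibres of $p$ are independent along $W_0$. So near $W_0$ they form a regular sequence which defines an \'etale $W$-scheme. The last assertion is the functoriality of pull-backs.
\end{proof}

We introduce some notation. Fix a finite morphism $\wt W\to E$ and a class $\wt c\in\CH_{\dim E-q}(\wt W,j)$. Let $y\colon P\to E$ be a morphism from a smooth scheme and let $C\subset\wt W\times_EP$ be clopen. We write
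\[
[y,C]\in\CH^q(P,j)
\]
for the push-forward of the part of $y^!\wt c$ which lies on $C$. This class is compatible with pull-back in $P$.

\begin{cor}\label{cor:pres}
Let $i\colon Y\inj E$ be as above and let $c\in\CH^q(Y,j)$. There are an affine scheme $\wt W$ finite over $E$, a class $\wt c$, and a clopen subscheme $W\subset\wt W\times_EY$ such that $c=[i,W]$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:move}, $c$ lifts to a reduced affine closed subscheme $W\subset Y$ of pure dimension $\dim Y-q+j$. Take $W_0=W$. By \eqref{eq:dim} we have $\dim\wt W\le r$, so Lemma~\ref{lem:noether}(1) applies. By Lemma~\ref{lem:tube}, the section $W$ of $W'\to W$ is clopen, and $\wt c=p^*c$ has the required property.
\end{proof}

\section{A reciprocity law}\label{sec:rec}

In this section we produce cycles and relations with modulus from line bundles trivialized over $D$. Here $X$ is any scheme with an effective Cartier divisor $D$.

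\subsection{Line bundles trivialized along $D$}
Let $\varphi\colon\sW\to X$ be projective. Let $\xi$ be a line bundle on $\sW$ with a nowhere vanishing section $e_0$ over $\sW_D$. Call an integral closed subscheme $V\subset\sW$ \emph{admissible} if $\xi|_V$ has a non-zero rational section $e$ which is regular near $V_D$ and restricts to $e_0$ on $V_D$. This holds if $V_D$ has an affine neighbourhood in $V$, and in particular if $V_D$ is empty. We put
\[
\langle\xi,V\rangle=\varphi_*\divf(e)\in\CH_{\dim V-1}(X|D).
\]
Two choices of $e$ differ by a function which defines a relation, so this is well defined. We extend it linearly.

If $V$ is admissible, so are its subvarieties, and $\langle\xi,\gamma\rangle=\varphi_*(\divf(e)\cdot\gamma)$ for every cycle $\gamma$ on $V$. Indeed, on a subvariety meeting $V_D$ we may use the restriction of $e$. On any other subvariety, both sides are given by $c_1(\xi)$. In particular $\langle\xi,-\rangle$ kills principal divisors on $V$. We record two consequences for a closed subscheme $F\subset\sW$.
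\begin{enumerate}
\item[(R1)] If $F_D$ has an affine neighbourhood in $F$, then $\langle\xi,-\rangle$ is defined on $\CH_*(F)$.
\item[(R2)] Let $B$ and $b$ be sections on $F$ of line bundles $\sM$ and $\xi\otimes\sM$. Suppose that on $F_D$ the section $B$ has no zeros and $b=Be_0$. Then all subvarieties of $F$ are admissible, and $\langle\xi,\gamma\rangle=\varphi_*(b^!\gamma-B^!\gamma)$ for all cycles $\gamma$ on $F$.
\end{enumerate}
The next statement concerns a variety which need not be admissible.

\begin{prop}\label{prop:rec}
Let $V\subset\sW$ be an integral closed subscheme. Suppose that $z\in k(V)^\times$ defines an affine morphism $V^0\to\P^1$ on an open neighbourhood $V^0$ of $V_D$. Then the components of $\divf(z)$ are admissible and $\langle\xi,\divf(z)\rangle=0$.
\end{prop}
\begin{proof}
The components are admissible because the fibres of $z$ in $V^0$ are affine. Write $z=(z_0:z_\infty)$, with sections of a line bundle on $V^0$. Their non-vanishing loci are affine. So for all $N\gg0$, with $A=z_0^N$ and $A'=z_\infty^N$, the sections $Ae_0$ and $A'e_0$ on $V_D$ lift to sections $a$ and $a'$ on $V^0$.

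Modify $V$ outside $V^0$ and twist by a divisor supported outside $V^0$. We may then assume that $A,A'$ are sections of a line bundle $\sM$ on $V$, and that $a,a'$ are sections of $\xi\otimes\sM$. The modification does not change $\langle\xi,\divf(z)\rangle$, by the projection formula.

Put $B=A-A'$ and $b=a-a'$. Since $A$ and $A'$ have no common zero on $V_D$, (R2) applies to $Z(A)$ and to $Z(A')$. By the commutativity of intersections with divisors,
\begin{align*}
N\langle\xi,\divf(z)\rangle&=\varphi_*(b^!-B^!)(A^!-A'^!)[V]\\
&=\varphi_*(A^!-A'^!)(b^![V]-B^![V]).
\end{align*}
These intersections are computed on $Z(AA')\cap Z(bB)$, which is disjoint from $V_D$.

Let $V'$ be a subvariety of $Z(b)$ or of $Z(B)$. If $V'_D$ is empty, then $(A^!-A'^!)[V']$ vanishes in $\CH_*(V')$. Otherwise $B=0$ on $V'_D$, because $b=Be_0$ there. So $A$ and $A'$ are equal on $V'_D$ and have no zeros there. Then $(A^!-A'^!)[V']$ is the divisor of $A/A'$ on $V'$, which is a relation with modulus. Hence $N\langle\xi,\divf(z)\rangle=0$ for all large $N$, and the result follows.
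\end{proof}

\subsection{The two halves of a cycle on $L$}
Assume that $k$ is infinite. Let $U\subset X$ be an open neighbourhood of $D$ which is smooth of dimension $d$ and affine over $\P$. Let $S_U\subset L$ be the double of $U$, as in \S\ref{sec:double}.

Let $W\to L$ be finite with $W$ affine, let $W_0\subset W\times_LS_U$ be clopen, and let $c\in\CH_{d+1-q}(W,j)$. Put $W_-=W_0\cap Z(t)$ and $W_+=W_0\cap Z(t-f)$. Let $c_-,c_+\in\CH^q(U,j)$ be the push-forwards of the parts of $t^!c$ and $(t-f)^!c$ which lie on $W_-$ and $W_+$.

\begin{prop}\label{prop:core}
\begin{enumerate}
\item If $j=0$, then $c_+-c_-$ vanishes on a neighbourhood of $D$.
\item If $j=1$, then $\partial(c_+-c_-)\in\CH_{d-q}(X\setminus U)$ maps to zero in $\CH_{d-q}(X|D)$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $W$ is reduced of pure dimension $d+1-q+j$. If $j=1$, let $z\in k(W)^\times$ represent $c$. Choose $i\colon U\inj E$, and apply \S\ref{sec:tube} to $W\to U$ and $W_0$. By \eqref{eq:dim}, $\dim\wt W=r+j$. Apply part $j+1$ of Lemma~\ref{lem:noether}, and take the preimage of $U$.

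We obtain a projective morphism $\varphi\colon\sW\to U$, an affine open subscheme $W'=\wt W\times_EU$ of $\sW$, and the class $c'=i^!p^*c$ on $W'$. If $j=0$, then $\sW=W'$. If $j=1$, we have affine morphisms $z_1,z_2\colon\sW\to\P^1$ with $z_l^{-1}(\A^1)=W'$. The subscheme $W_0\subset W'$ is closed in $\sW$, since it is finite over $U$.

\emph{Step 1: the line bundle.}
Let $\sL$, $t$ and $f$ denote the pull-backs of $\sO(D)$, $t$ and $f$ along $p\colon W'\to W$. By Lemma~\ref{lem:tube}, $W_0$ has an affine neighbourhood $O\subset W'$, \'etale over $W$, in which it is the zero scheme of $t(t-f)$. Glue $(\sL,t)$ on $O$ to $(\sO,1)$ on $\sW\setminus W_-$. This gives a line bundle $\sL_-$ on $\sW$ with a section $\sigma_-$ such that $Z(\sigma_-)=W_-$. Define $(\sL_+,\sigma_+)$ in the same way, using $t-f$. Lemma~\ref{lem:tube} gives
\begin{equation}\label{eq:cpm}
c_\pm=\varphi_*\sigma_\pm^!c'.
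\end{equation}

We trivialize $\xi=\sL_+\otimes\sL_-^{-1}$ on $\sW_D=\varphi^{-1}(D)$. The identification of $\varphi^*\sO(D)$ with $\sL$ on $W_0$ lifts to a homomorphism $\theta\colon\varphi^*\sO(D)\to\sL$ on $O$. Then $\theta(\varphi^*f)=f+at(t-f)$ for some section $a$ of $\sL^{-1}$. On $O_D$ we get
\[
t=(t-f)(1-at).
\]
Hence $1-at$ is a unit on $O_D$: this is clear where $t=0$, and the equation shows it elsewhere. The unit $(1-at)^{-1}$ on $O_D$ and the section $\sigma_+/\sigma_-$ on $\sW_D\setminus W_0$ glue to a trivialization $e_0$ of $\xi$ on $\sW_D$. It satisfies $\sigma_+=\sigma_-e_0$.

\emph{Step 2: the case $j=0$.}
Here $\sW$ is affine, so $e_0$ lifts to a section $e$ of $\xi$. By \eqref{eq:cpm}, $c_+-c_-=\varphi_*(c_1(\xi)\cap c')$. This class is supported on the closed set $\varphi(Z(e))$, which avoids $D$.

\emph{Step 3: the case $j=1$.}
Extend $\varphi$ to a projective morphism $\ov\sW\to X$ whose restriction over $U$ is $\sW$. After modifying $\ov\sW$ over $X\setminus U$ and twisting by a boundary divisor, we may assume that both pairs $(\sL_\pm,\sigma_\pm)$ extend to $\ov\sW$.

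Let $F=\ov\sW\setminus W'$ and $\gamma=\partial c'\in\CH_{d+1-q}(F)$. The set $Z(\sigma_\pm)\cap F$ is the part of $Z(\sigma_\pm)$ over $X\setminus U$. By \eqref{eq:cpm} and (R2),
\[
\partial(c_+-c_-)=\varphi_*(\sigma_+^!\gamma-\sigma_-^!\gamma)=\langle\xi,\gamma\rangle\quad\text{in }\CH_{d-q}(X|D).
\]

Let $W''=W'_{z_1z_2}$ and $F'=\ov\sW\setminus W''$. The part of $F'$ over $U$ is a union of fibres of $z_1$ and $z_2$, so it is affine. By (R1), we may replace $\gamma$ by its image in $\CH_{d+1-q}(F')$.

On $\wt W_{z_1z_2}$, the class $p^*c$ is the product of the unit $z_1/z_2$ with the fundamental class. So $c'|_{W''}$ is the product of $z_1/z_2$ with a cycle $\sum n_V[V]$ which represents $i^![\wt W]$ on $W''$. The image of $\gamma$ is therefore
\[
\sum n_V\big(\divf(z_1|_{\ov V})-\divf(z_2|_{\ov V})\big),
\]
where the closures are taken in $\ov\sW$. Each $z_l$ is an affine morphism on $\ov V\cap\sW$. Proposition~\ref{prop:rec} gives $\langle\xi,\gamma\rangle=0$.
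\end{proof}

\section{The difference of the two pull-backs}\label{sec:diff}

We now pass from $L$ to arbitrary models, and from infinite fields to all fields. The two parts of the next result will give the existence and the uniqueness of the difference class.

\begin{prop}\label{prop:diff}
Let $k$ be any field. Let $U$ be a smooth scheme of dimension $d$ satisfying {\rm(a)} or {\rm(b)}, and let $D\subset U$ be an effective Cartier divisor.
\begin{enumerate}
\item Let $Y$ be a model of $(U,D)$ and let $c\in\CH^q(Y)$. There is a smooth morphism of models $P\to Y$ such that $c-\pi^*g_-^*c$ vanishes on a neighbourhood of $g(D)$ in $P$.
\item Let $U$ be open in a scheme $X$ in which $D$ is closed. Let $U'\subset U$ be an open neighbourhood of $D$, let $Y$ be a model of $(U',D)$, and let $c\in\CH^q(Y,1)$. Then $\partial(g_+^*c-g_-^*c)\in\CH_{d-q}(X\setminus U')$ maps to zero in $\CH_{d-q}(X|D)$.
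\end{enumerate}
\end{prop}

\subsection{Proof in case (a) over an infinite field}
Let $(s_1:\dots:s_q)\colon U\to\P$ be affine. In (2) we may shrink $U'$ around $D$. Each $U_{s_i}$ is affine. So for $N\gg0$ there are sections $s_i'$ of $\sO(N)$ on $U$ which vanish on $Z(s_i)\cup(U\setminus U')$ and have no zeros on $D_{s_i}$. The union of the affine schemes $U_{s_i'}$ is a neighbourhood of $D$ in $U'$ which is affine over $\P$. Thus we may assume $U'=U$.

In both parts we may replace $Y$ by a model smooth over it. By Lemma~\ref{lem:aff}(1) we make $Y$ affine over $U$. We then pass to $Y\times_UL$ and apply Lemma~\ref{lem:aff}(2) to its projection to $L$. Now $Y$ is closed in a sum of line bundles
\[
M=L_1\oplus\dots\oplus L_n\to U,\qquad L_1=L,
\]
and $g$ is the inclusion of $S=S_U$ in the first summand. Let $u_1,\dots,u_n$ be the coordinates of $M$. They all vanish on $g(D)$. Embed $M$ in some $E$ over $\P$, and take $\wt W$, $\wt c$ and $W$ as in Corollary~\ref{cor:pres}.

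For (2), apply Proposition~\ref{prop:core}(2) to $\wt W\times_EL\to L$, the refined pull-back of $\wt c$, and $W_0=W\times_YS$. Here $c_\pm=g_\pm^*c$, so we are done.

For (1), we change one coordinate at a time. For $0\le l\le n$, let $y_l\colon Y\to M$ set $u_{l+1},\dots,u_n$ to zero. Then $y_0=g_-\pi$, and $y_n$ is the inclusion. Every $y_l$ maps $S$ into $Y$. So $W$ defines a clopen subset of $\wt W\times_{E,y_l}S$. Each $\wt W\times_{E,y_l}Y$ is affine, and finite over $Y$. By Lemma~\ref{lem:split}, there is a smooth morphism of models $P\to Y$ such that these subsets extend to clopen subsets
\[
C_l\subset\wt W\times_{E,y_l}P.
\]
For $l=0$ and $l=n$ we take the preimage of $W$. On $P$ we then have
\[
[y_0,C_0]=\pi^*g_-^*c,\qquad[y_n,C_n]=c.
\]

Over $D_l=Z(u_l)\subset P$ we have $y_{l-1}=y_l$. The points of $D_l$ over which $C_{l-1}$ and $C_l$ differ form a closed set disjoint from $g(S)$. Remove these sets from $P$, and then use Lemma~\ref{lem:aff}(1) to make $P$ affine over $U$. Since $g(D)\subset D_l$, it remains to show that $[y_l,C_l]-[y_{l-1},C_{l-1}]$ vanishes near $D_l$.

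This is trivial on a component of $P$ on which $u_l=0$. So assume that $D_l$ is a Cartier divisor. The total space of $\sO(D_l)$ is $L'=P\times_UL_l$. The morphism
\[
L'\to M,\qquad(x,\lambda)\mapsto y_{l-1}(x)+\lambda,
\]
is affine, and it restricts to $y_{l-1}$ and $y_l$ on the two halves of the double $S'\subset L'$ of $P$ along $D_l$. Hence $\wt W\times_EL'$ is affine, and it is finite over $L'$. Since $C_{l-1}$ and $C_l$ agree over $D_l$, their union is clopen in $\wt W\times_ES'$. Proposition~\ref{prop:core}(1), applied to $(P,D_l)$, gives the required vanishing.\qed

\subsection{Reduction to this case}
We may assume that $\pi$ is smooth. Let $\nu\colon U_1\to U$ be finite and flat of degree $e$, with $U_1$ smooth. Suppose that the conclusion holds for the pull-back of $c$ to $Y_1=Y\times_UU_1$. We claim that it then holds for $ec$.

For (2), extend $\nu$ to a finite morphism $X_1\to X$ by Zariski's main theorem. We use the conclusion on $X_1$ and push forward to $X$.

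For (1), let $P_1\to Y_1$ be the given morphism. Its Weil restriction $P$ along $Y_1\to Y$ is smooth and quasi-projective over $Y$ (\cite[\S7.6]{BLR}, \cite[Proposition~A.5.8]{CGP}). It is a model, because $S_{U_1}=S_U\times_UU_1$. There is a morphism of models $P\times_UU_1\to P_1$. So our class vanishes on $P\times_UU_1$ near the preimage of $g(D)$. Pushing forward along the finite morphism to $P$ proves the claim.

It therefore suffices to find such covers whose degrees have no common factor. In (1) we then take the fibre product over $Y$ of the resulting models.

Suppose that $k$ is infinite and that $U\to B$ is as in (b). Both projections of $U\times\P$, to $U$ and to $B\times\P$, are projective with fibres of dimension at most $q-1$. Let $\sA$ be ample on $U$ and let $N\gg0$. Let $U_1\subset U\times\P$ be the intersection of $q-1$ general members of a large very ample system in $\sA^N\boxtimes\sO(N)$. It is smooth by Bertini's theorem. By \S\ref{sec:move}, it is finite over $U$ and over $B\times\P$. Hence $U_1$ satisfies (a), and it is flat of degree $N^{q-1}$ over $U$. Two consecutive values of $N$ settle this case.

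Finally, let $k$ be finite and let $\ell$ be a prime. The conclusion holds over the maximal pro-$\ell$ extension of $k$, which is infinite. So it holds over a finite subextension $k'$. We use the covers $U_{k'}\to U$ for two different primes $\ell$. This completes the proof of Proposition~\ref{prop:diff}.\qed

\section{The main results}\label{sec:main}

We can now construct the difference map and prove the theorems of the introduction.

\subsection{The decomposition theorem}

\begin{thm}\label{thm:main}
Let $X$ be a smooth quasi-projective scheme over a field and let $D\subset X$ be an effective Cartier divisor satisfying $(\star_q)$. There is a homomorphism $\tau_X^*\colon\CH^q(S_X)\to\CH^q(X|D)$ such that
\[
\tau_X^*p_{\pm,*}=\pm{\rm Id},\qquad\tau_X^*\Delta^*=0,\qquad p_{+,*}\tau_X^*+\Delta^*\iota_-^*={\rm Id}.
\]
In particular, \eqref{eq:main} is split exact, and so is
\[
0\to\CH^q(X)\xrightarrow{\Delta^*}\CH^q(S_X)\xrightarrow{\tau_X^*}\CH^q(X|D)\to0.
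\]
\end{thm}
\begin{proof}
We may assume that $X$ is connected. Let $U$ be as in $(\star_q)$. Let $Y$ be a model and $\alpha\in\CH^q(Y)$. A \emph{presentation} of $\alpha$ consists of a morphism of models $\rho\colon Y'\to Y$, a closed subset $F\subset Y'$ disjoint from $g(D)$, and a class $\zeta$ on $F$ whose image in $\CH^q(Y')$ is $\rho^*(\alpha-\pi^*g_-^*\alpha)$. Its \emph{value} is
\[
g_+^!\zeta-g_-^!\zeta\in\CH^q(X|D).
\]
Pulling back along a morphism of models $Y''\to Y'$ does not change the value.

\emph{Step 1: there is a presentation with $\rho$ smooth along $g(D)$.}
We may assume that $g$ is a closed immersion. Apply Proposition~\ref{prop:diff}(1) to $\pi^{-1}(U)$. We get a smooth morphism $P\to\pi^{-1}(U)$, which we may take to be affine by Lemma~\ref{lem:aff}(1). By Lemma~\ref{lem:aff}(2), $P$ is closed in the restriction of a vector bundle on $Y$, with $S_U$ in the zero section. The closure $Q$ of $P$ in this bundle contains $S_X$, and it is smooth over $Y$ along $D$. Proposition~\ref{prop:glue} gives $\rho\colon Y'\to Q\to Y$, smooth along $g(D)$. The class $\rho^*(\alpha-\pi^*g_-^*\alpha)$ vanishes near $g(D)$, so $\zeta$ exists.

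\emph{Step 2: the value depends only on $\alpha$.}
Let $Y'\to Y$ be as in Step~1, and let $Y_1\to Y$ be any morphism of models. Then $Y'\times_YY_1$ is smooth along the image of $D$. By Proposition~\ref{prop:glue}, some model maps to both $Y'$ and $Y_1$ over $Y$. So it suffices to compare two presentations on the same model $Y''$.

Their difference is a class $\zeta$ on a closed set $F$ disjoint from $g(D)$, and it vanishes in $\CH^q(Y'')$. Hence $\zeta=\partial c$ for some $c\in\CH^q(Y''\setminus F,1)$. Let $U'=U\setminus(g_+^{-1}F\cup g_-^{-1}F)$. Then $\pi^{-1}(U')\setminus F$ is a model of $(U',D)$, and $g_\pm^!\zeta=\partial g_\pm^*c$ in $\CH_{d-q}(X\setminus U')$. By Proposition~\ref{prop:diff}(2), $g_+^!\zeta-g_-^!\zeta=0$ in $\CH^q(X|D)$.

\emph{Step 3: conclusion.}
Let $\delta(\alpha)$ be the common value. The common refinements of Step~2 show that $\delta$ is additive, and that $\delta(h^*\alpha)=\delta(\alpha)$ for every morphism of models $h$. Any morphism from $S_X$ to a smooth scheme $Y$ gives a model $Y\times X$, functorially in $Y$. So the formula $\tau_X^*(g^*\alpha)=\delta(\alpha)$ defines a homomorphism on $\CH^q(S_X)$.

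The model $X$ shows that $\tau_X^*\Delta^*=0$. On a separating model, $\zeta=(\pi^*z)^+$ is a presentation of its own class, with value $z$. Thus $\tau_X^*p_{+,*}={\rm Id}$, and \eqref{eq:p} gives $\tau_X^*p_{-,*}=-{\rm Id}$.

Finally, let $\zeta$ be a presentation of $\alpha$. The image of $g_-^!\zeta$ in $\CH^q(X)$ is zero, so $p_{-,*}g_-^!\zeta=-p_{+,*}g_-^!\zeta$ by \eqref{eq:p}. Lemma~\ref{lem:exc} now gives
\[
g^*\alpha-\Delta^*g_-^*\alpha=g^*\zeta=p_{+,*}(g_+^!\zeta-g_-^!\zeta)=p_{+,*}\delta(\alpha).
\]
This is the last identity. Together with $\iota_-^*\Delta^*={\rm Id}$ and $\iota_-^*p_{+,*}=0$, these identities give both split exact sequences.
\end{proof}

\subsection{The case of 0-cycles}

\begin{cor}\label{cor:zero}
Let $X$ be smooth and quasi-projective of dimension $d\ge1$. Then $(\star_d)$ holds for every $D$. Moreover, $\CH^d(S_X)$ is canonically isomorphic to the group $\CH_0(S_X)$ of \cite{BK}, and this identifies \eqref{eq:main} with \eqref{eq:BK}.
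\end{cor}
\begin{proof}
Let $\ov X$ be a projective closure of $X$. Since $\dim D\le d-1$, prime avoidance gives forms $s_1,\dots,s_d$ of equal degree which vanish on $\ov X\setminus X$ and have no common zero on $D$. The $X_{s_i}$ are affine, so their union satisfies (a).

By Theorem~\ref{thm:main} and \eqref{eq:BK}, both groups are $\CH_0(X|D)\oplus\CH_0(X)$. Here \eqref{eq:BK} is valid over every field by \cite[Theorem~1.1]{GKR}. The resulting isomorphism matches the classes of closed points of $S_X\setminus D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}\label{sec:sharp}
The need for some hypothesis is already visible in $K$-theory \cite[Example~4.8]{IK}. The following examples locate the boundary exactly.

Let $C$ be an elliptic curve over $k$ with origin $o$, and let $B\subset C$ be an affine neighbourhood of $o$. Put
\[
X=(C\times\P^{n-1})\times(B\times\A^{d-n-1}),
\]
and let $D$ be the fibre over $o\in B$. Since $C\times\P^{n-1}$ is finite over $\P^n$, property (1) holds.

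Let $\xi$ be the pull-back to $X$ of $\sO(\Gamma-\{o\}\times B)$, where $\Gamma\subset C\times B$ is the graph of the inclusion. It is trivial on $D$. Gluing $\xi$ on $\iota_+(X)$ to $\sO$ on $\iota_-(X)$ gives a line bundle $\xi'$ on $S_X$. Let $H$ be the hyperplane class of $\P^{n-1}$. For $1\le q\le n$, put
\[
\alpha=c_1(\xi')\cdot\Delta^*H^{q-1}\in\CH^q(S_X).
\]
Then $\iota_-^*\alpha=0$.

Suppose that $N\alpha=p_{+,*}z$ with $N\ne0$. By \eqref{eq:p}, $Nc_1(\xi)H^{q-1}=z$ in $\CH^q(X)$. The support of $z$ is proper over $B\times\A^{d-n-1}$ and avoids $D$. So it avoids the generic fibre $(C\times\P^{n-1})_K$, where $K=k(B\times\A^{d-n-1})$. Restrict to this fibre, multiply by $H^{n-q}$ and push forward to $C_K$. We get $N([\eta]-[o])=0$ in $\Pic(C_K)$, where $\eta\in C(K)$ is given by the generic point of $B$. This is impossible, since $\eta$ is not a torsion point. This proves (2).

The same argument, with $B=C$ and $n=d-1$, gives the projective example.\qed

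\section{Cycle class map to relative $K$-theory}\label{sec:K}

We end with the proof of Theorem~\ref{thm:C}. For smooth $Y$, let $F^\bullet K_0(Y)$ be the filtration by codimension of support. We recall three classical facts (\cite{SGA}, \cite[Examples~15.1.5 and 15.3.6]{F2}). The filtration and the surjections $cyc\colon\CH^q(Y)\to{\rm gr}^qK_0(Y)$ are compatible with pull-back. The Chern class $c_q$ induces a homomorphism ${\rm gr}^qK_0(Y)\to\CH^q(Y)$. Finally,
\begin{equation}\label{eq:RR}
c_q\circ cyc=(-1)^{q-1}(q-1)!.
\end{equation}

Let $F^qK_0(S_X)$ be the union of the images of $F^qK_0(Y)$ over all morphisms $S_X\to Y$ with $Y$ smooth. Taking products of such $Y$ shows that it is a subgroup. Put
\[
F^qK_0(X|D)=K_0(X|D)\cap F^qK_0(S_X).
\]

Passing to the colimit, we get a surjection $cyc\colon\CH^q(S_X)\to{\rm gr}^qK_0(S_X)$. There are Chern classes $K_0(S_X)\to\CH^*(S_X)$ compatible with pull-back \cite[\S3.2]{F1}. So \eqref{eq:RR} holds on $S_X$, and the kernel of $cyc$ is killed by $(q-1)!$.

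The map $cyc$ commutes with the projector ${\rm Id}-\Delta^*\iota_-^*$. The image of this projector on ${\rm gr}^qK_0(S_X)$ is ${\rm gr}^qK_0(X|D)$. By Theorem~\ref{thm:main}, its image on $\CH^q(S_X)$ is $\CH^q(X|D)$. Restricting $cyc$ to these summands proves Theorem~\ref{thm:C}.\qed

\end{document}
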